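\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{que}{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sExt}{\mathcal{E}xt}

\title{Rational homotopy types of $\partial\bar\partial$-threefolds}
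\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a converse to the formality theorem of Deligne, Griffiths, Morgan and Sullivan in real dimension six. Every closed simply connected six-manifold with nonzero cubic form has the rational homotopy type of a simply connected compact complex threefold satisfying the $\partial\bar\partial$-Lemma. For each positive second Betti number, the same holds for all but finitely many types with vanishing cubic form. We also obtain a stable realization theorem for diffeomorphism types.
\end{abstract}
\maketitle

\section*{Introduction}

A compact complex manifold is a \emph{$\ddb$-manifold} if every $d$-exact form of pure type on it is $\ddb$-exact. Such a manifold is formal and its odd Betti numbers are even \cite{DGMS}. K\"ahler manifolds obey many further restrictions, which come from the hard Lefschetz theorem and the Hodge--Riemann relations. This raises the following

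\begin{que}
Which simply connected rational homotopy types contain a $\ddb$-manifold?
\end{que}

For surfaces the $\ddb$-Lemma is equivalent to the K\"ahler condition, so the first case of interest is real dimension six. A closed simply connected six-manifold $M$ is always formal \cite{NM}, and $b_3(M)$ is even. Its rational homotopy type is determined by $b_3(M)$ and the \emph{cubic form} $x\mapsto\int_Mx^3$ on $H^2(M;\Q)$, taken up to a nonzero scalar. We show that the $\ddb$-Lemma puts no condition on this form.

\begin{thmintro}\label{A}
Let $M$ be a closed simply connected six-manifold with nonzero cubic form. Then $M$ has the rational homotopy type of a simply connected $\ddb$-threefold.

If the cubic form vanishes and $b_2(M)>0$, the same is true as soon as $b_3(M)$ exceeds a constant depending only on $b_2(M)$.
\end{thmintro}

The construction controls the integral invariants as well.

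\begin{thmintro}\label{B}
Let $M$ be a closed simply connected almost complex six-manifold with torsion-free homology. Assume that $c_1(M)$ is a primitive element of $H^2(M;\Z)$ and that $M$ has Todd genus $1$. Then for all sufficiently large $r$, the manifold $M\,\#\,r(S^3\times S^3)$ is diffeomorphic to a $\ddb$-threefold $X$. Moreover, there is an isomorphism $H^{\mathrm{even}}(X;\Z)\cong H^{\mathrm{even}}(M;\Z)$ of graded rings which preserves the Chern classes.
\end{thmintro}

Our threefolds have no holomorphic forms of positive degree. For $\ddb$-threefolds with this property, the condition on the Todd genus is necessary.

The tool for leaving the projective category is a conifold transition. By a \emph{$(-1,-1)$-curve} we mean a smooth rational curve with normal bundle $\cO(-1)^2$.

\begin{thmintro}\label{C}
Let $Y$ be a simply connected smooth projective threefold with torsion-free homology, with $H^q(Y,\cO_Y)=0$ for $q>0$ and with $H^2(Y,\Theta_Y)=0$. Let $C_1,\dots,C_m\subset Y$ be disjoint $(-1,-1)$-curves such that
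\[
H^2(Y;\Z)\longrightarrow\Z^m,\qquad x\longmapsto(x\cdot C_j)_j
\]
is surjective, and let $V$ be the kernel of this map. Then there is a simply connected $\ddb$-threefold $X$ with torsion-free homology such that
\[
H^2(X;\Z)=V,\qquad c_1(X)=c_1(Y),\qquad \chi_X=\chi_Y|_V,\qquad b_3(X)=b_3(Y).
\]
\end{thmintro}

Here $\Theta$ is the tangent sheaf and $\chi_X(x)=\int_Xe^x\operatorname{Td}(X)$ is the Riemann--Roch polynomial on $H^2(X;\Z)$.

The idea behind Theorems \ref{A} and \ref{B} is to encode a system of linear equations in a configuration of lines in $\PP^3$. Blowing up a line introduces a variable and adds an explicit term to $\chi$. A line meeting four blown-up lines becomes a $(-1,-1)$-curve, and Theorem \ref{C} turns it into a linear equation among the four variables. Any integral linear substitution can be imposed in this way. Disjoint lines would only produce cubic forms subject to a sign condition of Hodge index type. This condition disappears once many of the lines are allowed to meet a fixed one.

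\textbf{Related works.}
The realization of cubic forms by complex and K\"ahler threefolds was studied by Okonek and Van de Ven \cite{OV}. Rational homotopy types of almost complex manifolds are treated in \cite{Mi}, and \cite{St} surveys open questions on the invariants of compact complex manifolds.

Lowering $b_2$ by contracting curves and smoothing the resulting nodes is an idea of Clemens and Friedman \cite{Cl,Fr86}. The existence of the smoothing in Theorem \ref{C} is a standard application of \cite{Fr86}; compare \cite{Na} for Fano threefolds. Starting from Calabi--Yau threefolds, one obtains complex structures on $\#\,r(S^3\times S^3)$ for $r\geq2$ \cite{LT}. The $\ddb$-Lemma for such smoothings is due to Friedman \cite{Fr19} and Li \cite{Li}, and a more general criterion is given in \cite{Ch}. In our situation the vanishing cycles are null-homologous, which permits a short direct proof. The new ingredients are the configurations of Section \ref{sec:lines} and the arithmetic of Section \ref{sec:poly}.

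\textbf{What remains open.}
For each positive value of $b_2$, Theorem \ref{A} leaves finitely many rational homotopy types undecided. They are all represented by connected sums of copies of $S^2\times S^4$ and $S^3\times S^3$. We do not treat higher dimensions.

\textbf{Notations and conventions.}
Manifolds are smooth and connected. For an almost complex six-manifold,
\begin{equation}\label{eq:RR}
\chi(x)=\frac{x^3}{6}+\frac{c_1x^2}{4}+\frac{(c_1^2+c_2)x}{12}+\frac{c_1c_2}{24}.
\end{equation}
This polynomial is integer-valued and satisfies $\chi(-c_1-x)=-\chi(x)$. The \emph{cubic form} of a polynomial of degree at most three is six times its homogeneous part of degree three.

\section{Contracting and smoothing}

In this section we prove Theorem \ref{C}. Put $k=\operatorname{rk}V$ and $2g=b_3(Y)$. By assumption, $h^{1,1}(Y)=k+m$, and the Hodge numbers of $Y$ off the diagonal vanish except for $h^{1,2}=h^{2,1}=g$.

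\subsection{The nodal threefold}
There is a holomorphic contraction $\pi:Y\to Z$ of the curves $C_j$ to ordinary double points of a compact complex space $Z$, see \cite{Fr86}.

\begin{lem}\label{lem:Z}
One has $R\pi_*\cO_Y=\cO_Z$ and $H^2(Z,\Theta_Z)=0$. For $q=0,1,2,3$, the dimension of $H^q(Z,\Omega^1_Z)$ is $0,k,g,0$, respectively.
\end{lem}

\begin{proof}
Near a node there is a resolution
\begin{equation}\label{eq:res}
0\longrightarrow\cO_Z\longrightarrow\cO_Z^4\longrightarrow\Omega_Z^1\longrightarrow0,
\end{equation}
so $\Omega^1_Z$ has depth at least two there. The same holds for $\cO_Z$ and $\Theta_Z$. Since the $C_j$ have codimension two, Hartogs' theorem identifies these three sheaves with $\pi_*\Omega^1_Y$, $\pi_*\cO_Y$ and $\pi_*\Theta_Y$.

If $I$ is the ideal of $C_j$, then $I^n/I^{n+1}\cong\cO(n)^{n+1}$, and $\Theta_Y|_{C_j}\cong\cO(2)\oplus\cO(-1)^2$. By the theorem on formal functions, $\cO_Y$ and $\Theta_Y$ have no higher direct images. This gives the first two claims.

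The same theorem shows that $R^1\pi_*\Omega_Y^1$ has length at most one at each node. The map $H^1(Y,\Omega_Y^1)\to\bigoplus_jH^1(C_j,\Omega^1_{C_j})=\C^m$ is onto by assumption, and it factors through $H^0(Z,R^1\pi_*\Omega^1_Y)$. The Leray spectral sequence therefore gives an exact sequence
\[
0\to H^1(Z,\Omega^1_Z)\to H^1(Y,\Omega_Y^1)\to\C^m\to0
\]
and isomorphisms $H^q(Z,\Omega^1_Z)\cong H^q(Y,\Omega^1_Y)$ for $q\neq1$.
\end{proof}

The sheaf $\sExt^1(\Omega^1_Z,\cO_Z)$ is supported at the nodes, with length one at each, and $\sExt^2(\Omega^1_Z,\cO_Z)=0$. As $H^2(Z,\Theta_Z)=0$, the local-to-global spectral sequence shows that $\Ext^2(\Omega_Z^1,\cO_Z)=0$ and that
\[
\Ext^1(\Omega^1_Z,\cO_Z)\longrightarrow H^0(Z,\sExt^1(\Omega_Z^1,\cO_Z))=\C^m
\]
is onto. So the Kuranishi space of $Z$ is smooth, and it contains a disc $\Delta$ whose tangent vector at the origin has a nonzero component at every node, cf.\ \cite{Pa,Fr86}.

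Let $f:\cZ\to\Delta$ be the corresponding family, with fibres $Z_s$. After shrinking $\Delta$, the fibres $Z_s$ with $s\ne0$ are smooth and $\cZ$ deformation retracts to $Z_0=Z$. We set $X=Z_s$ for a sufficiently small $s\neq0$.

\subsection{Topology}
Up to homotopy, $Z$ arises from $Y$ by attaching three-cells along the $C_j$. Thus $Z$ is simply connected and $H_2(Z;\Z)$ is free of rank $k$. With integer coefficients,
\[
H^2(Z)=V,\qquad H^3(Z)=H^3(Y),\qquad H^4(Z)=H^4(Y)\cong\Z^{k+m}.
\]
On the other hand, $\cZ\simeq Z$ arises from $X$ by attaching $m$ four-cells along the vanishing spheres. Hence $X$ is simply connected, $H_2(X)=H_2(Z)$ and $H^2(X)=V$. By Poincar\'e duality the homology of $X$ is torsion-free and $b_4(X)=k$. In the exact sequence
\[
0\to H^3(Z)\to H^3(X)\to\Z^m\to H^4(Z)\to H^4(X)\to0,
\]
a count of ranks shows that $\Z^m$ injects into $H^4(Z)$. Therefore
\begin{equation}\label{eq:H3}
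H^3(Y)\cong H^3(\cZ)\cong H^3(X).
\end{equation}

By Lemma \ref{lem:Z} and semicontinuity, we may assume that the structure sheaves of $\cZ$ and of all fibres have no higher cohomology. So every $x\in V=H^2(\cZ;\Z)$ is the class of a holomorphic line bundle $\mathcal L$ on $\cZ$, and
\[
\chi_X(x)=\chi(Z,\mathcal L|_Z)=\chi(Y,\pi^*\mathcal L|_Z)=\chi_Y(x).
\]
The relative dualizing sheaf restricts to $K_X$ and pulls back to $K_Y$. Thus $c_1(X)=c_1(Y)$.

\subsection{The $\ddb$-Lemma}
By \cite[(5.21)]{DGMS}, a compact complex manifold satisfies the $\ddb$-Lemma if and only if its Fr\"olicher spectral sequence degenerates at $E_1$ and $H^n=F^p\oplus\overline{F^{n-p+1}}$ for all $n,p$, where $F$ is the Hodge filtration.

The sheaf $\Omega^1_{\cZ/\Delta}$ is flat over $\Delta$, by the relative version of \eqref{eq:res}. Lemma \ref{lem:Z}, semicontinuity and Serre duality give upper bounds for all Hodge numbers of $X$. These bounds add up to $2+2k+2g$, the total Betti number of $X$. So they are attained, and the Fr\"olicher spectral sequence degenerates at $E_1$.

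It follows that $F^p=H^{2p}(X;\C)$ and $F^{p+1}=0$ in degree $2p$. In degree three, $F^1=H^3(X;\C)$, $\dim F^2=g$ and $F^3=0$. It remains to show that $F^2H^3(X;\C)$ contains no nonzero real class.

Consider the complex $K=[\cO\to\Omega^1]$ on $Y$, on the fibres $Z_s$ and, with relative differentials, on $\cZ$. In each case $H^2(\cO)=H^3(\cO)=0$, so $\mathbb H^3(K)=H^2(\Omega^1)$. The inclusion $\R\to K$ thus induces maps $H^3(-;\R)\to H^2(-,\Omega^1)$, compatible with restriction and with $\pi^*$. On $Y$ and on the smooth fibres, the kernel consists of the real classes in $F^2$.

Since $h^2(Z_s,\Omega^1_{Z_s})=g$ for all $s$ near $0$, Grauert's theorem shows that $R^2f_*\Omega^1_{\cZ/\Delta}$ is a vector bundle with fibres $H^2(Z_s,\Omega^1_{Z_s})$. We obtain a continuous family of real linear maps
\[
p_s:H^3(\cZ;\R)\longrightarrow H^2(Z_s,\Omega^1_{Z_s}).
\]
By \eqref{eq:H3} and the Hodge decomposition of $Y$, the map $\pi^*\circ p_0$ is injective. Hence $p_s$ is injective for small $s$. By \eqref{eq:H3} again, this is the required statement for $X$. Theorem \ref{C} follows.\qed

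\section{Lines and secants}\label{sec:lines}

\subsection{Configurations}
Recall that three pairwise skew lines in $\PP^3$ lie on a unique smooth quadric. They belong to one of its rulings, and the lines meeting all three form the other ruling.

Call a smooth connected curve in $\PP^3$ \emph{auxiliary} if it lies on no smooth quadric and its normal bundle $N$ satisfies $H^1(N)=0$. We need two such curves.

\begin{ex}\label{ex:cubic}
A smooth plane cubic is auxiliary, since $N=\cO(1)\oplus\cO(3)$.
\end{ex}

\begin{ex}[cf.\ \cite{El}]\label{ex:det}
The maximal minors of a general $9\times10$ matrix of linear forms define a smooth curve, whose ideal sheaf has a resolution
\[
0\to\cO(-10)^9\to\cO(-9)^{10}\to I\to0.
\]
From this one reads off that the curve is connected, has degree $45$ and genus $196$, and lies on no quadric. The complex $R\mathcal Hom(I,I)$ is represented by $\cO(-1)^{90}\to\cO^{181}\to\cO(1)^{90}$ in degrees $-1,0,1$. Its terms have no higher cohomology, so $\Ext^2(I,I)=0$. Its cohomology sheaves are $\cO_{\PP^3}$ in degree $0$ and $N$ in degree $1$, so $H^1(N)=\Ext^2(I,I)$. Thus the curve is auxiliary.
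\end{ex}

\begin{definition}
A \textbf{configuration} consists of a finite ordered list of \emph{centres}, each a line or an auxiliary curve, and finitely many further lines called \emph{secants}. Some of the lines among the centres are designated as \emph{basic}. We require:
\begin{enumerate}
\item The centres are pairwise disjoint, except that a non-basic line may meet one basic line, which precedes it.
\item The secants are pairwise disjoint. Each secant meets exactly four centres, each in one point, and these four points are distinct. Three of these centres are basic lines. The fourth is transverse, at its point on the secant, to the quadric through those three.
\item No ruling of a smooth quadric contains three basic lines and a fourth line of the configuration.
\end{enumerate}
The \textbf{associated threefold} $Y$ is obtained from $\PP^3$ by blowing up the strict transforms of the centres in the given order.
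\end{definition}

\begin{lem}\label{lem:Y}
One has $H^2(Y,\Theta_Y)=0$. The strict transforms of the secants are disjoint $(-1,-1)$-curves.
\end{lem}

\begin{proof}
Let $b:Y''\to Y'$ be the blow-up of a threefold along a smooth curve $\Gamma$. Then $Rb_*\Theta_{Y''}=\ker(\Theta_{Y'}\to N_\Gamma)$, so there is an exact sequence
\[
H^1(N_\Gamma)\to H^2(\Theta_{Y''})\to H^2(\Theta_{Y'}).
\]
Moreover, suppose that a smooth curve $C$ meets $\Gamma$ in one point $p$, with a different tangent. Then the normal sheaf of its strict transform consists of the sections of $N_C$ whose value at $p$ lies in the image of $T_p\Gamma$.

At the moment when it is blown up, a line therefore has normal bundle $\cO(1)^2$ or $\cO(1)\oplus\cO$. The normal bundle of an auxiliary curve is unchanged. In all cases $H^1(N_\Gamma)=0$, and the first claim follows by induction.

Let $C$ be a secant and $Q$ the quadric in (2). The normal bundle $N'$ of the strict transform of $C$ has degree $-2$. Consider the sequence
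\[
0\to N_{C/Q}\cong\cO\to N_{C/\PP^3}\to\cO(2)\to0.
\]
The image in $\cO(2)$ of a global section of $N'$ vanishes at the three points on the basic lines, so it is zero. The section is thus a constant section of $N_{C/Q}$. By transversality it vanishes at the fourth point. Hence $H^0(N')=0$ and $N'\cong\cO(-1)^2$.
\end{proof}

\subsection{Building configurations}
We start with five general lines $L_1,\dots,L_5$, all basic. They are pairwise skew, no line meets all five, and each is transverse to the quadric through any three others. For each $i$, choose as a secant one line $C_i$ meeting the four lines $L_j$ with $j\neq i$.

Any two of these secants are distinct and meet three common basic lines. So they lie in a common ruling and are disjoint. Condition (3) holds because a secant is skew to only one basic line. We call this the \emph{initial configuration}.

A general line can be added to any configuration as a new basic line. We call such a line \emph{free}. All other centres are added together with a secant.

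\begin{lem}\label{lem:extend}
Let $A_1,A_2,A_3$ be distinct basic lines of a configuration. One can add a centre $\Gamma$, disjoint from the old secants, and a secant $C$ meeting $A_1,A_2,A_3,\Gamma$. The centre can be chosen to be any of the following:
\begin{enumerate}
\item[(a)] a basic line;
\item[(b)] a non-basic line meeting a prescribed basic line $A\notin\{A_1,A_2,A_3\}$;
\item[(c)] a projective translate of a prescribed auxiliary curve.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q$ be the quadric through the $A_i$, and let $\cR$ be the ruling of lines meeting them. By (3), any other curve of the configuration which lies on $Q$ is a member of $\cR$. So each curve other than the $A_i$ meets only finitely many members of $\cR$. Further, $\cR$ contains no basic line, because basic lines are disjoint. It therefore shares only finitely many lines with any ruling through three basic lines. Thus a general $C\in\cR$ misses all old curves except the $A_i$, and adding it preserves (3).

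In case (a), let $\Gamma$ vary among the lines meeting $C$. In case (b), let it vary among the lines joining the skew lines $C$ and $A$. These families are irreducible, of dimension three and two. We have to avoid the following finitely many conditions.
\begin{itemize}
\item $\Gamma$ meets a given old curve $D$, where $D\neq A$ in case (b).
\item $\Gamma$ lies in the tangent plane of $Q$ at the point $\Gamma\cap C$.
\item $\Gamma$ lies in the ruling through three given skew lines chosen so far.
\end{itemize}
Each defines a proper subvariety. This is clear in case (a), and for the third condition. For the first condition in case (b), note that $D$ meets $C\cup A$ in finitely many points, and that each point outside $C\cup A$ lies on exactly one line of the family. For the second, note that the tangent plane contains $C$ and hence does not contain $A$. So a general $\Gamma$ will do.

In case (c), fix a general point $p\in C$ and move the curve so that it passes through $p$. The stabilizer of $p$ in $\operatorname{PGL}_4(\C)$ is transitive on $\PP^3\setminus\{p\}$ and on the tangent directions at $p$. By a dimension count, a general translate under this group is transverse to $Q$ at $p$ and meets the curves chosen so far only in $p$.
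\end{proof}

\subsection{The invariants}
Fix $k\geq1$. From now on we consider configurations obtained from the initial one by adding $k-1$ free lines and then applying Lemma \ref{lem:extend} repeatedly.

Write classes on $Y$ as $x=hH-\sum_\Gamma y_\Gamma E_\Gamma$, where $H$ is the hyperplane class and the $E_\Gamma$ are the total transforms of the exceptional divisors. For a secant $C$,
\[
x\cdot C=h-\sum_{\Gamma\cap C\neq\emptyset}y_\Gamma.
\]
These numbers can be prescribed arbitrarily in $\Z$. Indeed, if $h=\sum_{i=1}^5y_{L_i}$, then $x\cdot C_i=y_{L_i}$ for the five initial secants. Each later secant comes with a new variable, which has coefficient $-1$.

Together with Lemma \ref{lem:Y}, this shows that Theorem \ref{C} applies. It yields a simply connected $\ddb$-threefold $X$, and $b_3(X)$ is twice the sum of the genera of the centres.

On $V=H^2(X;\Z)$, the first five equations say that $y_{L_1}=\dots=y_{L_5}=:t$ and $h=4t$. Write the variables of the free lines as $t+z_1,\dots,t+z_{k-1}$. The coordinates $(t,z_1,\dots,z_{k-1})$ identify $V$ with $\Z^k$, and $c_1(X)$ with $c:=(1,0,\dots,0)$. Put
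\[
W=\Z z_1\oplus\dots\oplus\Z z_{k-1}.
\]
For every centre we have $y_\Gamma|_V=t+z$ for some $z\in W$, which we call the \emph{value} of $\Gamma$. The equation of a secant says that \emph{the values of its four centres add up to zero}.

Define
\[
T(y)=\frac{y(y+1)}2,\qquad S(y)=\frac{y(y+1)(2y+1)}6,
\]
and, for $z,v\in W$,
\[
\alpha_z=5S(t+z)-4z\,T(t+z),\qquad\beta_{z,v}=4S(t+z)+v\,T(t+z).
\]

\begin{lem}\label{lem:chi}
One has $\chi_X=2t+1+32S(t)-\sum_\Gamma P_\Gamma$, where $P_\Gamma$ equals
\begin{itemize}
\item $\alpha_z$ for a basic line of value $z$;
\item $\beta_{z,-w-3z}$ for a line of value $z$ meeting a basic line of value $w$;
\item $12S(t)$ for the curve of Example \ref{ex:cubic}, with value $0$;
\item $-15S(t)$ for the curve of Example \ref{ex:det}, with value $0$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\chi_{\PP^3}(4tH)=\binom{4t+3}{3}=2t+1+32S(t)$. Now blow up a curve $\Gamma$ of genus $g$ in a threefold $Y'$. Let $e=c_1(Y')\cdot\Gamma$, so that $\deg N_\Gamma=e+2g-2$. Let $a$ be a line bundle on $Y'$ of degree $\ell$ on $\Gamma$. For $y\geq0$,
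\begin{align*}
\chi(a)-\chi(a-yE_\Gamma)
&=\sum_{j=0}^{y-1}\chi(\Gamma,a\otimes\operatorname{Sym}^jN_\Gamma^\vee)\\
&=(\ell+1-g)\,T(y)-(e+2g-2)\frac{y^3-y}{6}\\
&=(e+1-g)\,S(y)+(\ell-ey)\,T(y).
\end{align*}
Both ends are polynomial in $y$, so the identity holds for all $y$. In the four cases, $(g,e,\ell)$ equals $(0,4,4t)$, $(0,3,3t-w)$, $(1,12,12t)$ and $(196,180,180t)$, respectively.
\end{proof}

\section{Prescribing the Riemann--Roch polynomial}\label{sec:poly}

\subsection{A lattice of polynomials}
Let $\Lambda$ be the group of polynomials on $\Z^k$ generated by all $S(t+z)$ and $v\,T(t+z)$ with $z,v\in W$. Its elements are integer-valued of degree at most three, so $\Lambda$ is finitely generated. They satisfy
\begin{equation}\label{eq:sym}
P(0)=0,\qquad P(-c-x)=-P(x).
\end{equation}
We call the polynomials $\alpha_z$ and $\beta_{z,v}$ \emph{blocks}. The blocks generate $\Lambda$, because
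\[
v\,T(t+z)=\beta_{z,v}-\beta_{z,0},\qquad S(t+z)=\alpha_z-\beta_{z,-4z}.
\]
For $u,u',v\in W$, the following polynomials belong to $\Lambda$:
\begin{align}
U(u,v):=v\,T(t+u)-v\,T(t)&=\tfrac12uv(2t+u+1),\label{eq:U}\\
U(u+u',v)-U(u,v)-U(u',v)&=uu'v,\label{eq:uuv}\\
S(t+u)-S(t)-2u\,T(t)-U(u,u)&=\tfrac16(u-u^3).\label{eq:u}
\end{align}
The last two lines show that $W\subseteq\Lambda$.

\begin{lem}\label{lem:lattice}
Let $\mu$ be an integral symmetric trilinear form on $\Z^k$ such that
\begin{equation}\label{eq:Wu}
\mu(x,x,x')+\mu(x,x',x')\equiv\mu(c,x,x')\pmod2
\end{equation}
for all $x,x'$. Then $\mu(x,x,x)$ is the cubic form of an element of $\Lambda$.
\end{lem}

\begin{proof}
By \eqref{eq:U}--\eqref{eq:u}, the group of cubic forms of elements of $\Lambda$ contains
\[
2t^3,\qquad3t^2v,\qquad6tuv+3u^2v,\qquad6uu'v,\qquad u^3.
\]
Hence it also contains $6tu^2$ and $12tuv$. Write
\begin{align*}
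\mu(x,x,x)={}&at^3+3\sum_ia_it^2z_i+3\sum_ia_{ii}tz_i^2+6\sum_{i<j}a_{ij}tz_iz_j\\
&+\sum_id_iz_i^3+3\sum_{i\neq j}d_{ij}z_i^2z_j+6\sum_{i<j<l}d_{ijl}z_iz_jz_l
\end{align*}
with integer coefficients. By \eqref{eq:Wu}, the numbers $a$, $a_{ii}$ and $a_{ij}-d_{ij}-d_{ji}$ are even. After subtracting $\sum_{i\neq j}d_{ij}(6tz_iz_j+3z_i^2z_j)$, every remaining term is an integer multiple of one of the forms listed above.
\end{proof}

\subsection{Positive combinations}
Geometrically we can add blocks but not remove them, so we need to know the cone which they span. Let $\varepsilon(P)$ be three times the coefficient of $t^3$ in $P$. Then $\varepsilon(S(t+z))=1$ and $\varepsilon(v\,T(t+z))=0$.

\begin{lem}\label{lem:cone}
Let $P\in\Lambda$ with $\varepsilon(P)>0$. Then there are a finite set $\cG$ of blocks generating $\Lambda$ and positive integers $n$ and $n_G$ such that $nP=\sum_{G\in\cG}n_GG$.
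\end{lem}

\begin{proof}
Let $\varphi$ be a linear functional on $\Lambda\otimes\R$ which is nonnegative on all blocks. Since $\varphi(\beta_{z,v})$ is affine in $v\in W$, we get $\varphi(v\,T(t+z))=0$ for all $z,v$. By \eqref{eq:U}--\eqref{eq:u},
\[
0\leq\tfrac14\varphi(\beta_{u,0})=\varphi(S(t+u))=\varphi(S(t))+\tfrac16\varphi(u)\qquad\text{for all }u\in W.
\]
So $\varphi$ vanishes on $W$, and $\varphi$ is a nonnegative multiple of $\varepsilon$.

It follows that the convex cone spanned by the blocks has closure $\{\varepsilon\geq0\}$ and interior $\{\varepsilon>0\}$. Thus $P$ lies in the interior of the cone spanned by a finite set $\cG$ of blocks. Enlarging $\cG$, we may assume that it generates $\Lambda$. For small rational $\delta>0$, the element $P-\delta\sum_{G\in\cG}G$ is a nonnegative rational combination of elements of $\cG$. Now clear denominators.
\end{proof}

\subsection{Realization}
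Producing a line of a given value requires further lines, and these contribute to $\chi$ as well. The next proposition says that this cost has to be paid only once.

\begin{prop}\label{prop:real}
For every finite set $\cG$ of blocks there is $P_0\in\Lambda$ with the following property. Let $R$ be any nonnegative integer combination of elements of $\cG$, and let $i,j\geq0$ be integers. Then there is a simply connected $\ddb$-threefold $X$ with torsion-free homology, $H^2(X;\Z)=\Z^k$, $c_1(X)=c$ and
\[
\chi_X=2t+1-P_0-R-(12i-15j)S(t),\qquad b_3(X)=2(i+196j).
\]
\end{prop}

\begin{proof}
After adding the free lines, we have five basic lines of value $0$ and basic lines of values $z_1,\dots,z_{k-1}$. Apply Lemma \ref{lem:extend}(a), using lines of value $0$ to complete the triple. From a basic line of value $z$ this produces one of value $-z$, and hence arbitrarily many of values $\pm z$. From two basic lines of values $z,z'$ it produces one of value $-z-z'$. So we can create any finite number of basic lines with prescribed values in $W$.

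Fix a configuration, all of whose centres are basic, with at least four basic lines of each of the following values: $0$; $-z$ for each $\alpha_z\in\cG$; and $-z$ and $-v-3z$ for each $\beta_{z,v}\in\cG$. Put $P_0=\sum_\Gamma P_\Gamma-32S(t)$, where the sum runs over its centres.

Apply Lemma \ref{lem:extend} to three of these lines, with values $-z,0,0$. The new centre has value $z$. In case (a) it contributes $\alpha_z$. In case (b), with $A$ of value $-v-3z$, it contributes $\beta_{z,v}$. These steps can be repeated as often as we like, so we can add centres with total contribution $R$. Finally, use case (c) to add $i$ plane cubics and $j$ curves of genus $196$, all of value $0$. Now apply Lemma \ref{lem:chi}.
\end{proof}

\begin{cor}\label{cor:stable}
Let $P\in\Lambda$. For all sufficiently large $g$ there is a simply connected $\ddb$-threefold $X$ with torsion-free homology, $H^2(X;\Z)=\Z^k$, $c_1(X)=c$, $\chi_X=2t+1-P$ and $b_3(X)=2g$.
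\end{cor}

\begin{proof}
By Lemma \ref{lem:cone}, there is a relation $nS(t)=\sum_{G\in\cG}n_GG$ with positive coefficients, where $\cG$ generates $\Lambda$. Let $P_0$ be associated with $\cG\cup\{\alpha_0\}$ by Proposition \ref{prop:real}.

Fix $i\in\{0,\dots,195\}$ and write $P-P_0-12iS(t)$ as an integer combination of elements of $\cG$. Adding a large multiple of $15\bigl(\sum n_GG-nS(t)\bigr)=0$, we get
\[
P=P_0+R+(12i-15j)S(t)
\]
with $R$ a nonnegative combination and $j\geq0$. Since $3\alpha_0=15S(t)$, we may replace $(R,j)$ by $(R+3\alpha_0,j+1)$. So Proposition \ref{prop:real} realizes all large $g$ congruent to $i$ modulo $196$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{A}]
Let $k=b_2(M)$ and $2g=b_3(M)$. Since $M$ and our threefolds are formal, it suffices to realize $k$, $g$ and the cubic form up to a nonzero scalar. If the cubic form vanishes, apply Corollary \ref{cor:stable} with $P=0$.

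Otherwise, choose an identification $H^2(M;\Q)\cong\Q^k$ under which the cubic form is negative at $c$. By Lemma \ref{lem:lattice}, a sufficiently divisible negative multiple of this form is the cubic form of some $P\in\Lambda$. Then $\varepsilon(P)>0$.

Take $\cG$ and $n$ from Lemma \ref{lem:cone}, and then $P_0$ from Proposition \ref{prop:real}. The polynomial $P_0+12gS(t)$ is an integer combination of elements of $\cG$. Hence, for a large integer $N$,
\[
R=NnP-P_0-12gS(t)
\]
is a nonnegative one. Proposition \ref{prop:real} with $i=g$ and $j=0$ gives a threefold $X$ with $b_2(X)=k$, $b_3(X)=2g$ and $\chi_X=2t+1-NnP$. Its cubic form is a positive multiple of that of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Identify $H^2(M;\Z)$ with $\Z^k$ so that $c_1(M)=c$. The Wu formula $\operatorname{Sq}^2(xx')=w_2xx'$ shows that the triple cup product satisfies \eqref{eq:Wu}. By Lemma \ref{lem:lattice}, there is $P'\in\Lambda$ such that
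\[
D=\chi_M-(2t+1)-P'
\]
has degree at most two. This polynomial is integer-valued. As $\chi_M(0)=1$, it also satisfies \eqref{eq:sym}. These conditions force $D$ to be an integral linear form with $D(c)=0$. Thus $D\in W\subseteq\Lambda$, and $\chi_M\in2t+1+\Lambda$.

For all large $r$, Corollary \ref{cor:stable} gives a threefold $X$ with $b_3(X)=b_3(M)+2r$ and with the same $H^2$, $c_1$ and $\chi$ as $M$. By \eqref{eq:RR} and Poincar\'e duality, the even cohomology rings and the Chern classes agree. So do $w_2$ and $p_1=c_1^2-2c_2$.

By the theorem of Wall and Jupp \cite{Wa,Ju}, closed oriented simply connected six-manifolds with torsion-free homology are classified up to diffeomorphism by $b_3$ and by $H^2$ with its triple cup product, $w_2$ and $p_1$. Hence $X\cong M\,\#\,r(S^3\times S^3)$.

We point out that the Chern classes compared here, and in the statement of the theorem, are $c_1$ and $c_2$. The third is the Euler class, so $\int_Xc_3=\int_Mc_3-2r$.
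\end{proof}

\section{An example and a question}

\subsection{Beyond Fujiki's class}
Theorem \ref{A} cannot be proved with manifolds bimeromorphic to K\"ahler ones.

\begin{ex}
Consider the cubic form $\operatorname{Re}(w_1^3+w_2^3)$ on $\Q(i)^2\cong\Q^4$. By Theorem \ref{A}, it is realized up to scale by a simply connected $\ddb$-threefold with $b_3=0$.

Suppose that it were realized by a threefold $X$ admitting a modification $\nu:X'\to X$ with a K\"ahler class $\omega$ on $X'$. Over $\C$ the form is a Fermat cubic, so it has finitely many linear automorphisms. The circle acting on $H^{p,q}(X)$ with weight $p-q$ preserves the form, hence $H^2(X)$ is of type $(1,1)$. By the Hodge index theorem on $X'$, the quadratic form
\[
x\longmapsto\int_X\nu_*\omega\cdot x^2=\int_{X'}\omega\cdot(\nu^*x)^2
\]
has at least three negative eigenvalues. But it is a polar of the cubic form, so it is the real part of a complex quadratic form on $\C^2$. It therefore has at most two negative eigenvalues, a contradiction.
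\end{ex}

\subsection{The remaining types}
Some restriction is needed when the cubic form vanishes. A $\ddb$-threefold with the rational cohomology of $S^6$ would have $\chi(\cO)=1$ by the Hodge decomposition, and $\chi(\cO)=c_1c_2/24=0$ by Riemann--Roch.

Our method has a further limitation. A threefold with vanishing cubic form and Todd genus $1$ satisfies $\chi(\Theta)=b_2-\tfrac12b_3-18$ if it is simply connected. When $b_2$ is large compared with $b_3$, it must therefore have many vector fields or a nonzero obstruction space $H^2(\Theta)$.

\begin{que}
Does $\#\,k(S^2\times S^4)$ have the rational homotopy type of a simply connected $\ddb$-threefold for every $k\geq1$?
\end{que}

\begin{thebibliography}{DGMS}
\bibitem[Ch]{Ch} K.-W. Chen, \emph{On the Hodge structures of global smoothings of normal crossing varieties}, preprint (2024).
\bibitem[Cl]{Cl} C. H. Clemens, \emph{Double solids}, Adv. Math. 47 (1983), 107--230.
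\bibitem[DGMS]{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975), 245--274.
\bibitem[El]{El} G. Ellingsrud, \emph{Sur le sch\'ema de Hilbert des vari\'et\'es de codimension $2$ dans $\PP^e$ \`a c\^one de Cohen--Macaulay}, Ann. Sci. \'Ec. Norm. Sup\'er. 8 (1975), 423--431.
\bibitem[Fr86]{Fr86} R. Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. 274 (1986), 671--689.
\bibitem[Fr19]{Fr19} R. Friedman, \emph{The $\partial\bar\partial$-lemma for general Clemens manifolds}, Pure Appl. Math. Q. 15 (2019), 1001--1028.
\bibitem[Ju]{Ju} P. E. Jupp, \emph{Classification of certain $6$-manifolds}, Proc. Cambridge Philos. Soc. 73 (1973), 293--300.
\bibitem[Li]{Li} C. Li, \emph{Polarized Hodge structures for Clemens manifolds}, Math. Ann. 389 (2024).
\bibitem[LT]{LT} P. Lu, G. Tian, \emph{The complex structures on connected sums of $S^3\times S^3$}, in: Manifolds and geometry (Pisa, 1993), Cambridge Univ. Press, 1996.
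\bibitem[Mi]{Mi} A. Milivojevi\'c, \emph{On the characterization of rational homotopy types and Chern classes of closed almost complex manifolds}, Complex Manifolds 9 (2022), 138--169.
\bibitem[Na]{Na} Y. Namikawa, \emph{Smoothing Fano $3$-folds}, J. Algebraic Geom. 6 (1997), 307--324.
\bibitem[NM]{NM} J. Neisendorfer, T. Miller, \emph{Formal and coformal spaces}, Illinois J. Math. 22 (1978), 565--580.
\bibitem[OV]{OV} Ch. Okonek, A. Van de Ven, \emph{Cubic forms and complex $3$-folds}, Enseign. Math. 41 (1995), 297--333.
\bibitem[Pa]{Pa} V. P. Palamodov, \emph{Deformations of complex spaces}, Russian Math. Surveys 31 (1976), no. 3, 129--197.
\bibitem[St]{St} J. Stelzig, \emph{Differential forms and invariants of complex manifolds}, arXiv:2503.05983.
\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Classification problems in differential topology V. On certain $6$-manifolds}, Invent. Math. 1 (1966), 355--374.
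\end{thebibliography}
\end{document}
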